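\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{booktabs,multirow,graphicx,enumitem}
\usepackage[vlined,linesnumbered,ruled]{algorithm2e}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\x}{\bm{x}}
\newcommand{\y}{\bm{y}}
\newcommand{\z}{\bm{z}}
\newcommand{\w}{\bm{w}}
\newcommand{\e}{\bm{e}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bn}{\bm{n}}
\newcommand{\bmu}{\bm{\mu}}
\newcommand{\bnu}{\bm{\nu}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\polylog}{polylog}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{The Price of Explainability\\ Beyond Axis-Parallel Cuts}
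\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study explainable clustering with decision trees whose cuts may combine several features, a direction proposed by Gamlath, Jia, Polak, and Svensson (NeurIPS 2021). With single-feature cuts, a tree with $k$ leaves may have to lose a factor of $\Omega(k)$ for the $k$-means objective. We show that the loss remains polynomial even with \emph{arbitrary} hyperplane cuts: there are point sets in $\R^3$ on which every such tree costs $\Omega(k^{1/3}/\log^4 k)$ times the optimum. In $\R^3$ this is tight up to polylogarithmic factors, and it is already attained by axis-parallel cuts. If each cut reads only $o(\log k)$ features, then, whatever function of them it computes, the price stays $k^{1-o(1)}$ for $k$-means and $\Theta(\log k)$ for $k$-medians. For centers at comparable distances from each other, $\log k$ features is exactly where the picture changes. Given reference centers of aspect ratio $\Delta$, we give a simple algorithm, oblivious to the data points, that uses hyperplanes with $O(\Delta^2\log k)$ nonzero coefficients and loses a factor of $O(\Delta^4)$ for $k$-means, independent of $k$ and of the dimension.
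\end{abstract}

\section{Introduction}

A clustering is easier to trust when one can say why each point was placed where it was. Dasgupta, Frost, Moshkovitz, and Rashtchian~\cite{DFMR} turned this into a mathematical question. They call a $k$-clustering \emph{explainable} if it is induced by a decision tree with $k$ leaves whose internal nodes each compare one feature with a threshold. The \emph{price of explainability} is the worst-case ratio between the cost of the best such clustering and the cost of the best unconstrained one.

For these \emph{threshold trees}, the price is now well understood~\cite{DFMR,LM,GJPS,MS21,EMN,CH,GPSY,MS23}. It is $(1+o(1))\ln k$ for $k$-medians~\cite{GPSY}. For $k$-means it lies between $\Omega(k)$~\cite{GJPS,EMN} and $O(k\log\log k)$~\cite{GPSY}, and in fixed dimension $d\ge2$ it is $k^{1-2/d}$ up to polylogarithmic factors~\cite{CH}.

A linear loss is large, and it is natural to blame it on the cuts being parallel to the axes. Gamlath et al.~\cite{GJPS} proposed letting every node use a hyperplane in a prescribed number of features. They also asked which assumption on the input would get around the lower bounds. There are good reasons to be hopeful about hyperplanes. Any two optimal $k$-means clusters are separated by one, and the instance behind the $\Omega(k)$ bound of~\cite{GJPS} is clustered perfectly by a tree of hyperplanes. Trees with sparse hyperplanes are also used as heuristics~\cite{GC}. To our knowledge, however, no worst-case bounds were known for them, other than the upper bounds inherited from threshold trees.

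This leaves a basic question. Is the price of explainability caused by the \emph{cuts} or by the \emph{tree}, and how many features must a cut read before the price goes down?

\subsection{Our contributions}

\paragraph{Arbitrary hyperplanes have a polynomial price.}
Our main result, Theorem~\ref{thm:main}, is an instance in $\R^3$ on which every tree with $k$ leaves and unrestricted hyperplane cuts costs $\Omega(k^{1/3}/\log^4k)$ times the optimal $k$-means cost. This matches, up to polylogarithmic factors, what Charikar and Hu~\cite{CH} achieve in $\R^3$ with threshold trees. The bound is unconditional. It therefore applies to every method that splits the data recursively by hyperplanes until there are $k$ parts, including tree-structured vector quantization~\cite{GG} and bisecting $k$-means~\cite{SKK}. We also obtain a polynomial lower bound for the $\ell_p^p$ objective, for every $p>1$.

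\paragraph{Few features do not help.}
Suppose each node may compute an arbitrary function of $r$ features of its choice. We show that the price for $k$-means is still $\Omega(k/(4^r\log^5k))$, which is $k^{1-o(1)}$ whenever $r=o(\log k)$ (Theorem~\ref{thm:few}). For $k$-medians it is still $\Theta(\log k)$ for all $r\le(\log_2k)/200$ (Theorem~\ref{thm:medians}).

\paragraph{A sparse and oblivious algorithm.}
Let $\Delta$ be the ratio between the largest and the smallest distance among $k$ given reference centers. We construct, from the centers alone, a tree whose hyperplanes have $O(\Delta^2\log k)$ nonzero coefficients and whose expected $k$-means cost is $O(\Delta^4)$ times the reference cost (Theorem~\ref{thm:alg}). The instance of Theorem~\ref{thm:few} has $\Delta\le3$. So for bounded $\Delta$, the loss drops from $k^{1-o(1)}$ to a constant when the number of features per cut reaches $\Theta(\log k)$. Theorem~\ref{thm:main} shows that the exponent of $\Delta$ cannot be made smaller than $2$, even with dense hyperplanes. Table~\ref{tab:bounds} collects these bounds.

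\begin{table}[t]
\caption{\textbf{Explainable clustering with $k$ leaves and different kinds of cuts.} The entries are multiplicative losses; $\Delta$ is the aspect ratio of the reference centers. The $k$-medians lower bound marked $*$ holds for $r\le(\log_2k)/200$.}
\label{tab:bounds}
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{@{}llllr@{}}
\toprule
& Cuts & $k$-medians & $k$-means & \\
\midrule
\multirow{3}{*}{\rotatebox[origin=c]{90}{Upper}}
& thresholds & $O(\log k)$ & $O(k\log\log k)$ & \cite{GPSY}\\
& thresholds in $\R^3$ & & $k^{1/3}\polylog k$ & \cite{CH}\\
& $O(\Delta^2\log k)$-sparse hyperplanes & & $O(\Delta^4)$ & \textbf{This paper}\\
\midrule
\multirow{3}{*}{\rotatebox[origin=c]{90}{Lower}}
& thresholds & $\Omega(\log k)$ & $\Omega(k)$ & \cite{DFMR,GJPS,EMN}\\
& any function of $r$ features & $\Omega(\log k)^*$ & $\Omega(k/(4^r\log^5k))$ & \textbf{This paper}\\
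& any hyperplanes, already in $\R^3$ & & $\Omega(k^{1/3}/\log^4k)$ & \textbf{This paper}\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Technical overview}

The extra power of hyperplanes comes from \emph{peeling}. If the centers are at distance at least $1$ from each other and lie in a ball of radius $\Delta$, then the outermost one can be cut off with margin $\Omega(1/\Delta)$, however large $k$ is. Our algorithm peels the centers one at a time. To make the cuts sparse, it replaces the function $\|\y\|_2^2$, which defines ``outermost'', by a random piecewise linear convex function with the same expectation up to scale. This function has sparse subgradients, and its convexity provides the margins.

A lower bound for hyperplanes must defeat both peeling and cutting through the middle. We scatter $k\approx R^3$ centers at random in a cube of side $R$ and surround each of them with data points at all small scales. Ignoring logarithms, the reference cost is $R^3$, and a cut passing at distance $\tau$ from a center costs $1/\tau^2$. A cut whose section has area $a$ passes within $1/a$ of some center, so it costs $a^2$. To measure progress, we consider all translates of a ball of radius $R/4$ inside the cube. Their midpoints fill a volume of $\Omega(R^3)$, and each of these balls must eventually be cut. A section of area $a$ only reaches depth $O(a/R)$ into a ball, so it is the first cut for a set of translates of volume $O(a^2/R)$. Hence large and small cuts are equally inefficient, and every tree pays $\Omega(R^4)$. The formal proof must also make sure that many cuts are not charged to the same center. It does so by looking at the first cut that passes near each center.

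For cuts that read $r$ features, we place the centers on edges of a high-dimensional cube. They are far from each other, yet their projection to any $r$ coordinates covers the edges of an $r$-dimensional cube without gaps. Every function that separates the centers must break one of these edges. For $k$-medians we need to accumulate a loss over many levels of a tree that may be very deep. There we observe that few cells are possible at any depth, which lets us apply the edge-isoperimetric inequality to a random set of centers.

\paragraph{Open problems.}
We do not determine the $k$-means price of hyperplane trees in high dimension. It lies between $k^{1/3}/\polylog k$ and $O(k\log\log k)$, and we suspect that the lower bound is closer to the truth. The right exponent of $\Delta$ is between $2$ and $4$. For $k$-medians with unrestricted hyperplanes, we have no super-constant lower bound.

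\subsection{Related work}

Another way to relax explainability is to allow more leaves. Makarychev and Shan~\cite{MS22} obtain a loss of $O(\delta^{-1}\log^2k\log\log k)$ for $k$-means with threshold trees that have $(1+\delta)k$ leaves in expectation. Together with Theorem~\ref{thm:main}, this shows that one percent more leaves is worth far more, in the worst case, than replacing all thresholds by hyperplanes.

We build on several earlier ideas. Surrounding far-apart centers with nearby data points is the method of the lower bounds in~\cite{DFMR,GJPS,EMN,CH}. In particular, Theorem~\ref{thm:few} follows the first-cut argument of Gamlath et al.~\cite{GJPS}, and Theorem~\ref{thm:medians} is a new analysis of the hypercube instance of Dasgupta et al.~\cite{DFMR}. Fixing centers by adding many copies of them is used in~\cite{GPSY}. Random sets that meet all convex bodies of logarithmic volume are familiar from Danzer's problem~\cite{SW}, and our volume estimates are in the spirit of cap coverings~\cite{BL}. Random thresholds with a linearly growing density appear in~\cite{GJPS,MS22}, where each is used as a cut of its own. Our way of using them to sparsify many vectors at once resembles priority sampling~\cite{DLT}.

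\section{Preliminaries}

A \textbf{\emph{decision tree}} in $\R^d$ is a binary tree in which every internal node has a \textbf{\emph{cut}}, a rule that sends each point to the left or to the right child. The \textbf{\emph{cell}} of a node is the set of points of $\R^d$ that reach it. In a \textbf{\emph{hyperplane tree}}, every cut tests an inequality $\langle\w,\x\rangle\le\theta$ with $\w\neq\bm0$. The cut is \textbf{\emph{$r$-sparse}} if $\w$ has at most $r$ nonzero coordinates. In an \textbf{\emph{$r$-feature tree}}, every cut is an arbitrary function of at most $r$ coordinates, which may differ from node to node. Trees of $r$-sparse hyperplanes are a special case.

For a finite multiset $\X\subset\R^d$ and $p\ge1$, the cost of a clustering $C^1,\dots,C^k$ of $\X$ is
\[
\sum_{j=1}^k\min_{\bm c\in\R^d}\sum_{\x\in C^j}\|\x-\bm c\|_p^p .
\]
The cases $p=1$ and $p=2$ are $k$-medians and $k$-means. We write $\OPT_p(\X)$ for the least cost of a $k$-clustering, and $\cost_p(T)$ for the cost of the clustering given by the leaves of a tree $T$.

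For a set $\U$ of $k$ distinct centers, let $\cost_p(\U)=\sum_{\x}\min_{\bmu\in\U}\|\x-\bmu\|_p^p$. The \textbf{\emph{aspect ratio}} of $\U$ is the largest Euclidean distance between two centers divided by the smallest. A tree $T$ \textbf{\emph{separates}} $\U$ if each leaf contains exactly one center. In that case $T(\x)$ denotes the center in the leaf of $\x$, and
\[
\cost_p(T)\le\cost_p(T,\U):=\sum_{\x}\|\x-T(\x)\|_p^p .
\]
The next lemma lets us consider only separating trees in lower bounds.

\begin{lemma}\label{lem:anchor}
Suppose that every tree of a given kind that separates $\U$ has $\cost_p(T,\U)\ge g$ on a multiset $\Y$. Let $\X$ consist of $\Y$ and sufficiently many copies of each center. Then on $\X$ every tree of that kind with at most $k$ leaves has $\cost_p(T)\ge2^{1-p}g$, while $\cost_p(\U)\ge\OPT_p(\X)$ is the same on $\X$ as on $\Y$.
\end{lemma}
\begin{proof}
Take $W\ge|\Y|$ copies, with $W\|\bmu-\bnu\|_p^p\ge g$ for all distinct $\bmu,\bnu\in\U$. Two points $\x,\y$ in the same cluster together pay at least $2^{1-p}\|\x-\y\|_p^p$. If some leaf contains two centers, pair up their copies. Otherwise the tree separates $\U$, and we pair each $\y\in\Y$ with its own copy of $T(\y)$. In both cases the pairs pay at least $2^{1-p}g$. The copies add nothing to $\cost_p(\U)$.
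\end{proof}

We use the Chernoff bounds in the following form. Let $Z$ be the sum of a $[0,1]$-valued function over the points of a Poisson process. Then $\Pr[Z\le\E[Z]/2]\le e^{-\E[Z]/8}$, and $\Pr[Z\ge2M]\le e^{-M/3}$ for every $M\ge\E[Z]$.

\section{Explainable \texorpdfstring{$k$}{k}-means with sparse hyperplanes}
\label{sec:alg}

In this section $\|\cdot\|$ is the Euclidean norm and $k\ge2$. After translating and scaling, which preserve sparsity, we may assume that one center is the origin and that the smallest distance between centers is $1$. All centers then have norm at most $\Delta$.

Set $\lambda=200\ln k$. For each coordinate $i$, we sample thresholds $\theta$ from the interval $[\min_{\bmu\in\U}\mu_i,\max_{\bmu\in\U}\mu_i]$ according to an independent Poisson process of intensity $\lambda|\theta|\,d\theta$. Let $\Pi$ be the set of sampled pairs $(i,\theta)$. A pair is \emph{active} at $\y$ if $y_i/\theta>1$, that is, if $\theta$ lies strictly between $0$ and $y_i$. Define
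\[
F(\y)=\sum_{(i,\theta)\in\Pi}\max\Big\{\frac{y_i}{\theta}-1,\,0\Big\},
\qquad
\w(\y)=\sum_{(i,\theta)\text{ active at }\y}\frac{\e^i}{\theta},
\]
where $\e^i$ is the $i$-th standard basis vector. The function $F$ is convex and $\w(\y)$ is a subgradient of it at $\y$. The associated Bregman divergence is
\[
D(\bnu,\bmu)=F(\bnu)-F(\bmu)-\langle\w(\bmu),\bnu-\bmu\rangle .
\]
We call $\Pi$ \emph{good} if
\begin{enumerate}[label=(\roman*),nosep]
\item at most $\lambda\Delta^2$ pairs are active at each center, and
\item $D(\bnu,\bmu)\ge\lambda/12$ for all distinct $\bmu,\bnu\in\U$.
\end{enumerate}
Algorithm~\ref{alg:peel} samples a good $\Pi$ and peels the centers in decreasing order of $F$.

\begin{algorithm}[ht]
\DontPrintSemicolon
\textbf{Input:} A set $\U\subset\R^d$ of $k$ centers, normalized as above.\;
\textbf{Output:} A hyperplane tree with $k$ leaves.\;
Sample $\Pi$ repeatedly until it is good.\;
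Order the centers so that $F(\bmu^1)\ge F(\bmu^2)\ge\dots\ge F(\bmu^k)$.\;
\For{$j=1,\dots,k-1$}{
Split the current cell: points with $\langle\w(\bmu^j),\x-\bmu^j\rangle\ge-\lambda/24$ form leaf $j$, and the remaining points form the new current cell.\;
}
\textbf{return} the resulting tree, with the last cell as leaf $k$.\;
\caption{Sparse peeling.}
\label{alg:peel}
\end{algorithm}

\subsection{Cost analysis}

\begin{theorem}\label{thm:alg}
Given $k$ centers $\U$ of aspect ratio $\Delta$, Algorithm~\ref{alg:peel} outputs a tree $T$ of $O(\Delta^2\log k)$-sparse hyperplanes that separates $\U$. For every $\x\in\R^d$,
\[
\E\big[\|\x-T(\x)\|^2\big]\le O(\Delta^4)\cdot\min_{\bmu\in\U}\|\x-\bmu\|^2 .
\]
In particular, $\E[\cost_2(T)]\le O(\Delta^4)\cdot\cost_2(\U)$ on every data set.
\end{theorem}

\paragraph{Proof outline.}
Lemma~\ref{lem:good} shows that $\Pi$ is good with probability at least $1/2$. For a good $\Pi$, every center clears each cut on its path by at least $\lambda/24$. Lemma~\ref{lem:noise} shows that a displacement $\bv$ uses up this slack with probability $O(\Delta^2\|\bv\|^2)$, for all the cuts together. A misplaced point pays an additional $O(\Delta^2)$, which gives the bound.

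\begin{lemma}\label{lem:good}
A random $\Pi$ is good with probability at least $1/2$.
\end{lemma}
\begin{proof}
The number of pairs active at a center $\bmu$ is Poisson with mean $\lambda\|\bmu\|^2/2\le\lambda\Delta^2/2$. So (i) fails with probability at most $ke^{-\lambda/6}\le1/4$.

Fix distinct centers $\bmu,\bnu$. A pair $(i,\theta)$ contributes $|\nu_i/\theta-1|$ to $D(\bnu,\bmu)$ if it is active at exactly one of the two centers, and $0$ otherwise. The former happens whenever $\theta$ lies strictly between $\mu_i$ and $\nu_i$. Hence $D(\bnu,\bmu)\ge Z$, where $Z$ is the sum of $\min\{1,|\nu_i-\theta|/|\theta|\}$ over those pairs. Writing $J_i$ for the interval between $\mu_i$ and $\nu_i$, we have
\[
\E[Z]=\lambda\sum_{i=1}^d\int_{J_i}\min\{|\theta|,|\nu_i-\theta|\}\,d\theta .
\]
Since $\nu_i$ is an endpoint of $J_i$, the integrand is at most $s$ on a subset of $J_i$ of length at most $3s$. So the $i$-th integral is at least $\int_0^{|J_i|/3}(|J_i|-3s)\,ds=|J_i|^2/6$. Therefore $\E[Z]\ge\lambda\|\bmu-\bnu\|^2/6\ge\lambda/6$. By the Chernoff and union bounds, (ii) fails with probability at most $k^2e^{-\lambda/48}\le1/4$.
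\end{proof}

\begin{lemma}\label{lem:noise}
Fix $\bv\in\R^d$. For the set $\Pi$ used by Algorithm~\ref{alg:peel},
\[
\Pr\Big[\max_{\bmu\in\U}|\langle\w(\bmu),\bv\rangle|\ge\lambda/24\Big]=O(\Delta^2\|\bv\|^2).
\]
\end{lemma}
\begin{proof}
Let $\varepsilon=1/(48\Delta^2)$, and let $N$ be the sum of $|v_i/\theta|$ over all $(i,\theta)\in\Pi$ with $|v_i/\theta|>\varepsilon$. If $\Pi$ is good, then by (i) every center satisfies
\[
|\langle\w(\bmu),\bv\rangle|\le\varepsilon\lambda\Delta^2+N=\lambda/48+N .
\]
Before conditioning on $\Pi$ being good,
\[
\E[N]\le\sum_{i=1}^d\int_{|\theta|<|v_i|/\varepsilon}\Big|\frac{v_i}{\theta}\Big|\,\lambda|\theta|\,d\theta=\frac{2\lambda\|\bv\|^2}{\varepsilon}=96\lambda\Delta^2\|\bv\|^2 .
\]
Markov's inequality gives $\Pr[N\ge\lambda/48]=O(\Delta^2\|\bv\|^2)$. By Lemma~\ref{lem:good}, conditioning at most doubles this probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
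The sparsity of the cuts follows from (i). For $j<\ell$, the ordering and (ii) give
\[
\langle\w(\bmu^j),\bmu^\ell-\bmu^j\rangle=F(\bmu^\ell)-F(\bmu^j)-D(\bmu^\ell,\bmu^j)\le-\lambda/12 .
\]
Thus a point $\bmu^\ell+\bv$ reaches leaf $\ell$ whenever $|\langle\w(\bmu^j),\bv\rangle|<\lambda/24$ for all $j$. Taking $\bv=\bm0$ shows that $T$ separates $\U$.

Now write $\x=\bmu+\bv$, where $\bmu$ is a center closest to $\x$. By Lemma~\ref{lem:noise}, we have $T(\x)\ne\bmu$ with probability $O(\Delta^2\|\bv\|^2)$. Since $\|\x-T(\x)\|^2\le2\|\bv\|^2+2\|\bmu-T(\x)\|^2$ and the centers have diameter $\Delta$, the expected cost of $\x$ is $O(\Delta^4)\|\bv\|^2$.
\end{proof}

\subsection{Implementation details}

Normalizing the centers takes $O(dk^2)$ time. Almost surely every sampled pair is active at some center, so $\E[|\Pi|]=O(k\Delta^2\log k)$. Scanning $\Pi$ once per center gives all values $F(\bmu)$ and all vectors $\w(\bmu)$. Once (i) is verified, each divergence in (ii) takes $O(\Delta^2\log k)$ time. At most two samples are needed in expectation, so the expected running time is $O(k^2(d+\Delta^2\log k))$. The data points are never read.

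\section{Lower bound for arbitrary hyperplanes}
\label{sec:main}

We now show that the guarantee of Theorem~\ref{thm:alg} cannot be extended to all sets of centers, even with dense hyperplanes and a polylogarithmic loss.

\begin{theorem}\label{thm:main}
Fix $d\ge2$ and $p>1$, and let
\[
\alpha=\min\Big\{\frac{p(d-1)}{d(d+1)},\ p-1-\frac pd\Big\}.
\]
For every sufficiently large $k$, there are a multiset $\X\subset\R^d$ and a set $\U$ of $k$ centers of aspect ratio $O(k^{1/d})$ such that every hyperplane tree $T$ with at most $k$ leaves satisfies
\[
\cost_p(T)\ge\Omega\Big(\frac{k^\alpha}{\log^{p+2}k}\Big)\cdot\cost_p(\U)\ge\Omega\Big(\frac{k^\alpha}{\log^{p+2}k}\Big)\cdot\OPT_p(\X).
\]
\end{theorem}

For $p=2$ and $d=3$ we get $\alpha=1/3$, and the same instance can be embedded in any higher dimension. For every $p>1$ we get $\alpha>0$ by taking $d>p/(p-1)$. For $p=2$ and $d\ge3$, the loss is $\Omega(\Delta^{2(d-1)/(d+1)}/\polylog\Delta)$ in terms of the aspect ratio $\Delta$, and this exponent tends to $2$ as $d$ grows.

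In this section, hidden constants depend only on $d$ and $p$. Distances are Euclidean, which changes $\ell_p$ distances by a constant factor. Let $R=\lfloor k^{1/d}\rfloor$ and $Q=[0,R]^d$. A \emph{cylinder} is the orthogonal product of a $(d-1)$-dimensional ball and an interval, in any position. We write $\kappa$ for the volume of the unit ball of $\R^{d-1}$. The centers come from the following lemma, proved in Appendix~\ref{app:net}.

\begin{lemma}\label{lem:net}
There is a constant $C\ge1$ such that, for every sufficiently large integer $R$, some set of at most $R^d$ points of $Q$, at pairwise distance at least $1/4$, meets every cylinder in $Q$ of volume at least $C\ln R$.
\end{lemma}

Let $\U$ be this set, padded to size exactly $k$ with points of the integer grid $\{2R,\dots,3R\}^d$. Its aspect ratio is $O(R)$. For every center $\bmu$, every coordinate $i$, and every power of two $\gamma\in[R^{-d},1/8]$, put $\lceil\gamma^{-p}\rceil$ copies of each of $\bmu+\gamma\e^i$ and $\bmu-\gamma\e^i$ into $\Y$. Each center has $O(\log R)$ such groups of copies and each group costs at most $2$, so
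\begin{equation}\label{eq:ref}
\cost_p(\U)=O(R^d\log R).
\end{equation}

Fix a hyperplane tree $T$ that separates $\U$. The \emph{margin} of a center is its least distance to a hyperplane on its root-to-leaf path.

For $\z\in Z=[R/4,3R/4]^d$, let $B_{\z}\subseteq Q$ be the closed ball of radius $R/4$ around $\z$. By Lemma~\ref{lem:net} it contains at least two centers, so it does not lie in a single leaf. Follow $B_{\z}$ down from the root until it first meets a hyperplane. Call this node $v(\z)$ and its hyperplane $H(\z)$. The whole ball lies in the cell of $v(\z)$. The \emph{depth} of $\z$ is
\[
\delta(\z)=R/4-\dist(\z,H(\z))\in[0,R/4].
\]
Let $C_1=\max\{1,\,2\cdot4^{d-1}C/\kappa\}$, and for $\delta>0$ define
\[
a(\delta)=(R\delta)^{(d-1)/2},\qquad\tau(\delta)=\frac{C_1\ln R}{a(\delta)} .
\]
Up to constants, $a(\delta)$ is the area of the section of $B_{\z}$ at depth $\delta$. Let $\delta_0$ be the solution of $\tau(\delta_0)=\delta_0$. For large $R$,
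\begin{equation}\label{eq:ranges}
R^{-\frac{d-1}{d+1}}\le\delta_0=o(1),\qquad\text{and}\qquad R^{-d}\le\tau(\delta)\le\delta_0\ \text{ for }\delta_0\le\delta\le R .
\end{equation}
We partition $Z$ into $O(\log R)$ classes according to depth. The class $Z_{\delta_0}$ consists of the points of depth at most $\delta_0$. For $\delta=2^j\delta_0\le R$ with $j\ge1$, the class $Z_\delta$ consists of the points of depth in $(\delta/2,\delta]$. Since $\vol(Z)=(R/2)^d$, we can fix a class with $\vol(Z_\delta)=\Omega(R^d/\log R)$. Write $a=a(\delta)$ and $\tau=\tau(\delta)$. We prove the following.
\begin{enumerate}[label={Claim \arabic*.},leftmargin=*]
\item For every $\z\in Z_\delta$, the ball $B_{\z}$ contains a center $\bmu(\z)$ within distance $\tau$ of $H(\z)$.
\item For every center $\bmu$, the points $\z\in Z_\delta$ with $\bmu(\z)=\bmu$ lie in a set of volume $O(\delta a)$.
\item If a center has margin at most $\tau$, then its data points contribute $\Omega(\tau^{-p})$ to $\cost_p(T,\U)$.
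\end{enumerate}

The theorem follows from these claims. Each $\bmu(\z)$ lies in the cell of $v(\z)$, so it has margin at most $\tau$ by Claim~1. By Claim~2 there are $\Omega(R^d/(\delta a\log R))$ distinct such centers. Claim~3 then gives
\[
\cost_p(T,\U)=\Omega\Big(\frac{R^d}{\delta a\log R}\cdot\frac{a^p}{\log^pR}\Big)
=\Omega\Big(\frac{R^d}{\log^{p+1}R}\cdot\frac{a(\delta)^{p-1}}{\delta}\Big).
\]
The function $a(\delta)^{p-1}/\delta$ is a constant times a power of $\delta$. Its minimum over the interval $[R^{-(d-1)/(d+1)},R]$ is therefore attained at an endpoint. The values at the two endpoints are $R^{p(d-1)/(d+1)}$ and $R^{p(d-1)-d}$, and the smaller of them is $R^{d\alpha}$. (For $k$-means in $\R^3$ the function is constant and equal to $R$.) Comparing with~\eqref{eq:ref} and applying Lemma~\ref{lem:anchor} proves Theorem~\ref{thm:main}.

\begin{proof}[Proof of Claim 1]
Measure the height $h\in[0,R/2]$ in $B_{\z}$ along the normal of $H(\z)$, oriented so that $H(\z)$ is at height $\delta(\z)$. The section of the ball at height $h$ has squared radius $h(R/2-h)$. Consider the slab
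\[
\delta(\z)+\tau/2\le h\le\delta(\z)+\tau .
\]
In this slab $h\ge\delta/2$: if $\delta=\delta_0$ this is because $\tau=\delta$, and otherwise it is because $\delta(\z)>\delta/2$. Also $h\le R/4+\delta_0\le3R/8$. So all sections in the slab have squared radius at least $R\delta/16$. The part of $B_{\z}$ in the slab therefore contains a cylinder of volume
\[
\kappa\,4^{-(d-1)}a\cdot\tau/2\ge C\ln R .
\]
By Lemma~\ref{lem:net}, this cylinder contains a center.
\end{proof}

\begin{proof}[Proof of Claim 2]
We may assume that $\bmu=\bmu(\z)$ for some $\z\in Z_\delta$. Let $u$ be the \emph{first} node on the path of $\bmu$ whose hyperplane $H$ passes within distance $\tau$ of $\bmu$, and let $\bn$ be a unit normal of $H$. These depend only on $\bmu$.

Take any $\z\in Z_\delta$ with $\bmu(\z)=\bmu$. The node $v(\z)$ is on the path of $\bmu$, and $H(\z)$ is within distance $\tau$ of $\bmu$. So $u$ is either $v(\z)$ or a proper ancestor of it. In the first case, $\dist(\z,H)=R/4-\delta(\z)\ge R/4-\delta$. In the second case $B_{\z}$ misses $H$, so $\dist(\z,H)>R/4$. Using $\tau\le\delta$ and $\bmu\in B_{\z}$, we get in both cases
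\[
|\langle\z-\bmu,\bn\rangle|\ge R/4-2\delta\qquad\text{and}\qquad\|\z-\bmu\|_2\le R/4 .
\]
Thus $\z$ lies in one of two fixed caps of height $2\delta$ of the ball of radius $R/4$ around $\bmu$. Each cap fits in a cylinder of height $2\delta$ and radius $\sqrt{R\delta}$. (If $2\delta>R/4$, two such cylinders cover the whole ball.) Their total volume is at most $4\kappa\delta a$.
\end{proof}

\begin{proof}[Proof of Claim 3]
Let $H$ be a hyperplane on the path of $\bmu$ within distance $\tau$ of it, with unit normal $\bn$. Choose $i$ with $|n_i|\ge1/\sqrt d$, and a power of two $\gamma$ with $2\sqrt d\,\tau\le\gamma<4\sqrt d\,\tau$. By~\eqref{eq:ranges}, we have $\gamma\in[R^{-d},1/8]$ for large $R$. Since $\gamma|n_i|\ge2\tau$, the points $\bmu\pm\gamma\e^i$ lie strictly on opposite sides of $H$. So one of them does not end up in the leaf of $\bmu$. That point is at distance at least $1/8$ from every other center, and it has $\lceil\gamma^{-p}\rceil=\Omega(\tau^{-p})$ copies.
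\end{proof}

\section{Lower bounds for cuts with few features}
\label{sec:few}

In this section $k$ is sufficiently large, $L=\lceil\log_2k\rceil$, and $d=24L$. By Hoeffding's inequality, $k$ independent uniformly random strings in $\{0,1\}^d$ are at pairwise Hamming distance at least $d/4$ with probability at least $1-k^2e^{-d/8}=1-o(1)$. An \emph{$r$-pattern} is a set of $r$ coordinates together with a $0/1$ value for each of them. We identify it with the set of strings in $\{0,1\}^d$ that match it.

\subsection{The \texorpdfstring{$k$}{k}-means and \texorpdfstring{$\ell_p^p$}{lp} objectives}

\begin{theorem}\label{thm:few}
Fix $p>1$. For every $r\ge1$, there are a multiset $\X\subset\R^d$ and a set $\U$ of $k$ centers of aspect ratio at most $3$ such that every $r$-feature tree $T$ with at most $k$ leaves satisfies
\[
\cost_p(T)\ge\Omega\Big(\frac{k^{p-1}}{2^{pr}\log^{3p-1}k}\Big)\cdot\cost_p(\U).
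\]
\end{theorem}

Let $m=2^rL^2$. If $k<3dm$, then the claimed factor is $O(L/k)$, and it suffices to take for $\X$ any set of $k$ centers of aspect ratio at most $3$, together with one more point. Indeed, these can be chosen with $\OPT_p(\X)=\Omega(\cost_p(\U))$ by placing that point next to a center. So assume $k\ge3dm$, which implies $r\le L$, and let
\[
q=\lfloor k/(dm)\rfloor-1\ge k/(3dm).
\]
Give each of the $k$ centers a label $(i,t)\in\{1,\dots,d\}\times\{0,\dots,q\}$, so that every label is used at least $m$ times. Give each center also an independent uniformly random string $\bm\sigma\in\{0,1\}^d$. The center with label $(i,t)$ and string $\bm\sigma$ is defined by
\[
\mu_i=t,\qquad\mu_j=q\sigma_j\ \text{ for }j\ne i .
\]
For each center with $t<q$, put the point $\bmu+\e^i$ into $\Y$. Then $\cost_p(\U)\le k$.

The probability that some $r$-pattern is matched by no string of some label is at most
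\[
k\,(2d)^r(1-2^{-r})^m\le k\,(2d)^Le^{-L^2}=o(1).
\]
We fix strings for which this does not happen and which are at pairwise Hamming distance at least $d/4$. We prove the following.
\begin{enumerate}[label={Claim \arabic*.},leftmargin=*,start=4]
\item Every center, and its data point, differs from every other center by exactly $q$ in at least $d/8$ coordinates.
\item Every cut that reads at most $r$ coordinates and has centers on both sides separates some data point from its center.
\end{enumerate}
All centers lie in $[0,q]^d$, so Claim~4 bounds the aspect ratio by $\sqrt8<3$. If $T$ separates $\U$, then Claim~5 applies to the cut at its root. By Claim~4,
\[
\cost_p(T,\U)\ge\frac{dq^p}{8}\ge\frac{k^{p}}{8\cdot3^p\,d^{p-1}m^p}=\Omega\Big(\frac{k^{p-1}}{2^{pr}L^{3p-1}}\Big)\cdot\cost_p(\U).
\]
Theorem~\ref{thm:few} now follows from Lemma~\ref{lem:anchor}.

\begin{proof}[Proof of Claim 4]
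The two strings differ in at least $d/4$ coordinates. At most two of these are named in the labels of the two centers, and $d/4-2\ge d/8$.
\end{proof}

\begin{proof}[Proof of Claim 5]
View the cut as a function $\varphi$ of the coordinates in a set $S$ of size exactly $r$. Consider the graph whose vertices are the integer points on the edges of the cube $[0,q]^S$, with consecutive points of each edge adjacent. This graph is connected, and the projection of every center to $S$ is one of its vertices. Since $\varphi$ is not constant on the centers, there are adjacent vertices $\y$ and $\y+\e^i$ on which it differs. Here $i\in S$, $y_i<q$, and $y_j\in\{0,q\}$ for all $j\in S\setminus\{i\}$. The strings with label $(i,y_i)$ match every $r$-pattern, so some center $\bmu$ with this label projects to $\y$. The cut separates $\bmu$ from its data point $\bmu+\e^i$.
\end{proof}

\subsection{The \texorpdfstring{$k$}{k}-medians objective}

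\begin{theorem}\label{thm:medians}
For every $r$ with $1\le r\le(\log_2k)/200$, there is a multiset $\X\subset\R^d$ such that every $r$-feature tree $T$ with at most $k$ leaves satisfies $\cost_1(T)\ge\Omega(\log k)\cdot\OPT_1(\X)$.
\end{theorem}

This is tight, since threshold trees lose only $O(\log k)$~\cite{GPSY,MS23}.

\begin{proof}
Let $\U$ consist of $k$ independent uniformly random points of $\{0,1\}^d$. For each center $\bmu$ and each coordinate $i$, put into $\Y$ the point $\bmu^{\oplus i}$ obtained by flipping that coordinate. Then $\cost_1(\U)\le kd$.

The number of $r$-patterns is
\[
P=\binom dr2^r\le(2ed/r)^r\le(9600e)^{L/200}\le k^{1/8}.
\]
Call $A\subseteq\{0,1\}^d$ \emph{simple} if its complement is a union of $r$-patterns. There are at most $2^P$ simple sets. Every cell of an $r$-feature tree, restricted to the hypercube, is simple, whatever its depth. Write $\partial_iA=\{\y\in A:\y^{\oplus i}\notin A\}$. Let $u$ be the uniform distribution on the hypercube, let $\hat u$ be the empirical distribution of the centers, and let $\varepsilon=k^{-3/8}$. By Hoeffding's inequality, with probability at least $1-2(d+1)2^Pe^{-2k^{1/4}}=1-o(1)$, the measures $u$ and $\hat u$ differ by at most $\varepsilon$ on all simple sets $A$ and on all their boundaries $\partial_iA$. Fix centers with this property and with pairwise distances at least $d/4$.

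Let $T$ separate $\U$, and let $\eta=k^{-1/16}$. Call a node \emph{heavy} if its cell $A$ has $u(A)\ge\eta$, and \emph{light} otherwise. The root is heavy. Every leaf is light, because its cell has $u(A)\le1/k+\varepsilon<\eta$. So the cells $A_1,\dots,A_J$ of the light children of heavy nodes partition the hypercube.

We next bound $J$. Every cut has centers on both sides. Hence, in passing from a node to a child, at least one more $r$-pattern becomes disjoint from the cell, and $T$ has height at most $P$. There are at most $1/\eta$ heavy nodes at each depth, so $J\le2P/\eta\le2k^{3/16}$.

The edge-isoperimetric inequality for the hypercube~\cite{Harper} states that every nonempty set $A$ satisfies $\sum_iu(\partial_iA)\ge u(A)\log_2(1/u(A))$. Therefore
\[
\sum_{j=1}^J\sum_{i=1}^d\hat u(\partial_iA_j)\ge\log_2\frac1\eta-Jd\varepsilon=\frac{\log_2k}{16}-o(1)\ge\frac{\log_2k}{17}.
\]
If $\bmu\in\partial_iA_j$, then $\bmu^{\oplus i}$ is not in the leaf of $\bmu$, and it pays at least $d/4-1\ge d/8$. We have just shown that there are at least $k(\log_2k)/17$ such points. Thus $\cost_1(T,\U)\ge kd(\log_2k)/136$, and Lemma~\ref{lem:anchor} completes the proof.
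\end{proof}

\appendix

\section{Omitted proof of Section~\ref{sec:main}}
\label{app:net}

\begin{proof}[Proof of Lemma~\ref{lem:net}]
Split $Q$ into $R^d$ unit cubes and sample one uniformly random point in each, independently. Keep a point if no other sampled point is at distance less than $1/4$ from it. The kept points have the required number and separation.

First fix a cylinder $S\subseteq Q$. Group the unit cubes into $3^d$ classes according to their positions modulo $3$, and choose a class that contains at least a $3^{-d}$ fraction of the volume of $S$. For a cube $c$ in this class, let $E_c$ be the event that its point lies in $S$ and is kept. This event depends only on the points in $c$ and in the cubes touching $c$, so these events are independent. Given the point of $c$, the expected number of other sampled points within distance $1/4$ of it is at most the volume of a ball of that radius, which is below $1/2$. Hence $\Pr[E_c]\ge\vol(S\cap c)/2$, and
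\begin{equation}\label{eq:miss}
\Pr[S\text{ contains no kept point}]\le\exp\big(-\vol(S)/(2\cdot3^d)\big).
\end{equation}

We now reduce to polynomially many cylinders. Consider a cylinder in $Q$ of volume at least $1$, with radius $s$ and half-height $h$. Both $s$ and $h$ are at most $\sqrt d\,R$, so both are at least $R^{-d-1}$ for large $R$. Replace $s$ and $h$ by the powers of two in $(s/4,s/2]$ and $(h/4,h/2]$. Then move the midpoint and the axis direction to the nearest points of fixed $R^{-d-3}$-nets of $Q$ and of the unit sphere. This move changes the axial and radial coordinates of any point of the smaller cylinder by $O(R^{-d-2})$, which is less than $\min\{s,h\}/2$. So the new cylinder lies inside the old one, and it has at least a $4^{-d}$ fraction of its volume.

Only $R^{O(1)}$ new cylinders arise in this way, where the exponent depends on $d$ alone. Apply~\eqref{eq:miss} and the union bound to those of volume at least $4^{-d}C\ln R$. If the constant $C$ is large enough, then with positive probability all of them contain a kept point.
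\end{proof}

\end{document}
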